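\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\begin{document}

\title{Transverse modes and the Unruh temperature in DSR framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Doppler shift derivation of the Unruh effect in doubly special relativity (DSR) is extended from a massless wave moving along the acceleration to waves of any mass and direction. In the Magueijo--Smolin basis we obtain the scalar and Dirac amplitudes in closed form. We then sum over the modes in $3+1$ dimensions, for an infinite class of DSR models that includes the Magueijo--Smolin and bicrossproduct bases. To leading order in the acceleration $A$, the temperature of the massless scalar spectrum at frequency $\Omega$ increases strictly with $\Omega$, from $A/2\pi$ to $A/\pi$, in every model of the class. In the two named bases, Dirac particles have the same leading temperature. For $\Omega\sim A$ we find the first correction to the Bose--Einstein and Fermi--Dirac distributions explicitly and show that it is positive at all frequencies. The transverse modes thus reverse the suppression found for the collinear wave.
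\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest an energy scale $\kappa$, close to the Planck energy, on which all inertial observers agree. Doubly special relativity (DSR) accommodates such a scale by letting boosts act non-linearly on energy and momentum \cite{cam,ms}. The best known examples are the Magueijo--Smolin (MS) and bicrossproduct bases of the $\kappa$-Poincar\'e algebra \cite{majid,nowak}.

An observer with uniform acceleration $A$ finds the vacuum to be thermal at the temperature $A/2\pi$ \cite{unruh}. Since this observer undergoes arbitrarily large boosts, the Unruh effect is a natural probe of DSR. A convenient tool is the Doppler shift method, in which one Fourier analyses a plane wave whose frequency changes with the proper time of the observer \cite{paddy,paul}.

Planck scale corrections to the Unruh effect have been studied in several ways. Detector responses in $\kappa$-Minkowski space-time were calculated perturbatively in \cite{kim,ravi}, and $\kappa$-deformed power spectra in \cite{glikman,vr1}. Deformed two-point functions were used in \cite{agullo,gim}. Modified dispersion relations were treated in \cite{campo}, and by the Doppler shift method in one space dimension in \cite{hammad}.

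The work closest to ours is that of Rajagopal \cite{vr}, who combined the Doppler shift method with the boosts of the MS basis. For a massless scalar wave moving along the acceleration, the power spectrum found there is
\begin{equation}\label{old}
\mathcal P(\Omega)=\frac{2\pi}{A}\,\frac{1}{e^{2\pi\Omega/A}-1}\;
\frac{1-e^{-2\pi\kappa/A}}{(1+\Omega/\kappa)\big(1-e^{-2\pi(\kappa+\Omega)/A}\big)},
\end{equation}
and a similar expression is given for Dirac particles. According to Eq.(\ref{old}), DSR reduces the spectrum, and at fixed $\Omega$ it lowers the temperature by a term of order $A^2$.

Collinear waves form a set of measure zero among the modes of a field in $3+1$ dimensions. In special relativity this does no harm, since the sum over all modes gives the same Planck factor. In the present work we keep the prescription of \cite{vr} and show that in DSR the sum gives a different answer. We first find the exact amplitude for every mass and direction in the MS basis, Eq.(\ref{exact}). Our main result is that, for a whole class of DSR models, the summed spectrum has the temperature $T\simeq\Theta(\Omega)A/2\pi$, where $\Theta$ increases strictly from $1$ to $2$ (Eqs.(\ref{main})--(\ref{limits})). The correction is therefore positive and appears already at order $A$. We also obtain the leading correction at thermal frequencies $\Omega\sim A$, Eqs.(\ref{h0}) and (\ref{h1}), and its sign is again opposite to that of the collinear wave. The method of complex turning points that we use is standard in the theory of non-adiabatic transitions \cite{dykhne}, and saddle points of accelerated detector amplitudes were studied in \cite{campo}.

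The plan is as follows. Sec. II defines the class of DSR models and Sec. III gives the Doppler shifted modes. In Sec. IV we evaluate their Fourier transforms. In Sec. V we sum over the modes, for scalar particles in Subsec. A and for Dirac particles in Subsec. B. Sec. VI discusses the results and their range of validity.

\section{Deformed Lorentz transformation}

A DSR model can be described by a canonical momentum $(E,\vec P)$, which transforms linearly and obeys $E^2-\vec P^{\,2}=m^2$, together with a non-linear map to the physical momentum \cite{ms,judes}. We need only the physical energy on the mass shell, $\omega=f(E)$. Under a boost of velocity $v$ along the $X$ axis it becomes
\begin{equation}\label{boost}
\omega'=f\bigg(\frac{E-vP_x}{\sqrt{1-v^2}}\bigg).
\end{equation}
For the MS basis (any mass) and the bicrossproduct basis (zero mass) one has, respectively \cite{nowak,judes},
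\begin{equation}\label{two}
f(E)=\frac{E}{1+E/\kappa},\qquad f(E)=\kappa\ln\Big(1+\frac{E}{\kappa}\Big).
\end{equation}

We consider all models of the form
\begin{equation}\label{class}
f(E)=\int_{[0,1/\kappa]}\frac{E}{1+tE}\,d\rho(t),\qquad \lim_{E\downarrow-\kappa}f(E)=-\infty,
\end{equation}
where $\rho$ is a probability measure. Such an $f$ is a complete Bernstein function \cite{ssv}. At low energy $f(E)=E-\ell E^2+O(E^3)$, where $\ell=\int t\,d\rho>0$. The MS basis has $\rho$ concentrated at $t=1/\kappa$, so that $\ell=1/\kappa$. The bicrossproduct basis has $d\rho=\kappa\,dt$, so that $\ell=1/2\kappa$.

By Eq.(\ref{class}), $f$ is analytic away from $(-\infty,-\kappa]$. It is strictly increasing and strictly concave on $(-\kappa,\infty)$, and ${\rm Im}f(E)>0$ when ${\rm Im}\,E>0$.

We also need two estimates for complex $E$. The number $E/(1+tE)$ has argument between $0$ and $\arg E$, and modulus at least $|E|/(1+t|E|)$. Suppose $0\le\arg E\le\pi-\delta'$ and put $\sigma=\sin(\delta'/2)$. Projecting on the bisector of this sector, and using $|1+tE|\ge\sigma(1+t|E|)$, we get for $\Omega>0$
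\begin{equation}\label{sector}
|\Omega+f(E)|\ge\sigma\big(\Omega+f(|E|)\big),\qquad |f'(E)|\le\sigma^{-2}f'(|E|).
\end{equation}

\section{Doppler effect for arbitrary mass and direction}

We label a plane wave by its transverse mass $\mu$ and rapidity $\eta$,
\begin{equation}
\mu=\sqrt{m^2+P_y^2+P_z^2},\qquad E=\mu\cosh\eta,\qquad P_x=\mu\sinh\eta .
\end{equation}
A Rindler observer has velocity $v=\tanh A\tau$ at proper time $\tau$. By Eq.(\ref{boost}), this observer sees the frequency
\begin{equation}\label{doppler}
\omega'(\tau)=f(\mu\cosh x),\qquad x=A\tau-\eta .
\end{equation}
The frequency $f(Ee^{-A\tau})$ used in \cite{vr} is the limit $\mu\to0$, $\eta\to\infty$ at fixed $E$.

As in \cite{paul,vr}, the scalar wave along the trajectory is $\psi(\tau)=\exp(i\int\omega'd\tau)$, and its Fourier transform is $\mathcal F(\Omega)=\int\psi\, e^{i\Omega\tau}d\tau$ with $\Omega>0$. The Dirac wave carries in addition a Fermi--Walker transported spinor, and we take the transport to be undeformed, as in \cite{vr}. If the spinor has squared norm $2E$, its transported projections on the eigenspaces of $\gamma^0\gamma^1$ have fixed directions and squared norms $(E\pm P_x)e^{\mp A\tau}=\mu e^{\mp x}$.

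Both cases are therefore described by
\begin{equation}\label{I}
I_s(\mu)=\lim_{\epsilon\downarrow0}\int_{-\infty}^{\infty}e^{-\epsilon x^2+sx+i\Phi(x)/A}\,dx,\qquad
\Phi(x)=\Omega x+\int_0^xf(\mu\cosh x')\,dx'.
\end{equation}
The adiabatic switching is needed because the integrand does not decay. Since $\Phi$ is odd, $I_{-s}=\overline{I_s}$, and hence
\begin{equation}\label{F}
|\mathcal F|^2=\frac{|I_0|^2}{A^2}\quad\text{(scalar)},\qquad
|\mathcal F|^2=\frac{2\mu\,|I_{1/2}|^2}{A^2}\quad\text{(Dirac)}.
\end{equation}
In all that follows, $f$ is any function of the class (\ref{class}) when $s=0$, and one of the two functions (\ref{two}) when $s=1/2$. We assume $A\le\kappa/4$ and write $\nu=\Omega/A$, $z=\mu/A$.

\section{Fourier transform of the Doppler shifted modes}

Here we move the integral (\ref{I}) into the complex plane and bound its tails. We then evaluate it exactly in the MS basis, and asymptotically in general.

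\subsection{Shift of the contour}

By Eq.(\ref{class}) there is a unique $\mu_0\in(0,\kappa)$ with $f(-\mu_0)=-\Omega$. We define
\begin{equation}\label{S}
\theta(\mu)=\begin{cases}\pi,&\mu\le\mu_0,\\ \arccos(-\mu_0/\mu),&\mu>\mu_0,\end{cases}
\qquad
S(\mu)=\int_0^{\theta(\mu)}\big[\Omega+f(\mu\cos y)\big]dy .
\end{equation}
Note that $\theta>\pi/2$. Write $x=u+iy$, $E=\mu\cosh x$ and $H(u,y)={\rm Im}\,\Phi(x)$. For $0\le y\le\theta$ and $y<\pi$, the point $E$ avoids $(-\infty,-\kappa]$, so $\Phi$ is analytic there. Since ${\rm Im}\,E=\mu\sinh u\sin y$, we have
\begin{equation}\label{mono}
H(-u,y)=H(u,y),\qquad \partial_uH={\rm Im}f(E)>0\ \ (u,y>0),\qquad
H(0,y)=\int_0^y[\Omega+f(\mu\cos y')]\,dy'.
\end{equation}

Fix $0<\delta\le\pi/4$ and let $\pi/4\le y\le\min(\theta,\pi-\delta)$. By Eq.(\ref{mono}), $e^{i\Phi/A}$ is bounded between the real axis and the line ${\rm Im}\,x=y$. The Gaussian factor then allows us to move the contour to this line. Define $u_1>1$ by $\sinh u_1=2+5\kappa/\mu$. We claim that for $0\le u_0\le u_1$,
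\begin{equation}\label{tail}
\bigg|\lim_{\epsilon\downarrow0}\int_{|u|\ge u_0}e^{-\epsilon x^2+sx+i\Phi/A}du\bigg|\le C\,B_s(\mu)\,e^{-H(u_0,y)/A},\qquad B_s=u_1e^{|s|u_1},
\end{equation}
where the limit exists and $C$ depends only on $\delta$ and on an upper bound for $A/\Omega$. The part $u_0\le|u|\le u_1$ obeys this bound by Eq.(\ref{mono}). The left tail is the complex conjugate of the right tail with $s\to-s$. It thus suffices to treat $u\ge u_1$ for $s=0,\pm1/2$.

Let $s=0$. For $u\ge1$ we have $0<\arg E\le\pi-\delta'$, where $\tan\delta'=\tanh(1)\tan\delta$. The modulus $R=|E|$ obeys $dR/du\ge\mu\sinh u$, while $|\sinh x|\le\cosh u$. Eq.(\ref{sector}) therefore gives
\begin{equation}
\frac1{|\Phi'|}\le\frac C\Omega,\qquad
\int_{u_1}^\infty\frac{|\Phi''|}{|\Phi'|^2}du\le C\int_0^\infty\frac{f'(R)\,dR}{(\Omega+f(R))^2}\le\frac C\Omega .
\end{equation}
Put $g=e^{-\epsilon x^2}$ and integrate by parts using $e^{i\Phi/A}=-iA(e^{i\Phi/A})'/\Phi'$. The boundary term and the term containing $g\,(1/\Phi')'$ converge as $\epsilon\to0$, and are bounded by $C(A/\Omega)e^{-H(u_1,y)/A}$. The term containing $g'/\Phi'$ tends to zero after a second integration by parts, because $\sup|g'|+\int|g''|\,du=O(\sqrt\epsilon)$.

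Let $s=\pm1/2$. In the half plane $u\ge u_1$ we have $|E|\ge\mu\sinh u\ge5\kappa$. In the MS basis $\Phi'=\Omega+\kappa-\kappa^2/(\kappa+E)$ is analytic in this half plane, with $|\Phi'-\Omega-\kappa|\le\kappa/4$. The Gaussian allows us to rotate the tail upwards through $\pi/6$. Along the new ray, $H$ grows at the rate ${\rm Im}(e^{i\pi/6}\Phi')\ge\kappa/4$. In the bicrossproduct basis we keep the horizontal ray. On it $\arg E\ge\pi/6$, so that
\begin{equation}
\partial_uH=\kappa\arg(1+E/\kappa)\ge\tfrac12\kappa\arg E\ge\kappa/4 .
\end{equation}
Since $A\le\kappa/4$, in both cases the limit $\epsilon\to0$ exists by dominated convergence and has modulus at most $2e^{u_1/2}e^{-H(u_1,y)/A}$. This proves Eq.(\ref{tail}). For later use we note that $\mu^{1+2s}B_s^2$ stays bounded as $\mu\to0$ for $s=0,1/2$.

\subsection{Exact amplitude in the MS basis}

We first take $\mu<\kappa$ and set
\begin{equation}
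\cosh b=\frac\kappa\mu,\qquad a=s+\frac{i(\Omega+\kappa)}A,\qquad c=\frac{i\kappa}A\coth b,\qquad
L(x)=\ln\frac{1+e^{x+b}}{1+e^{x-b}}-b .
\end{equation}
Then $L(0)=0$ and $L'=\sinh b/(\cosh b+\cosh x)$, so that $sx+i\Phi/A=ax-cL$. We rotate the two tails of the real axis through $\pi/6$ as above, put $\epsilon=0$, and integrate by parts. The new integrand is $O(e^{-|u|/2})$ between the rays and the real axis, because $H\ge0$ there. Returning to the real axis, we get
\begin{equation}\label{parts}
I_s=\frac ca\int_{-\infty}^\infty L'e^{ax-cL}dx=\frac{i\kappa^2}{Aa}\int_{-\infty}^\infty\frac{e^{sx+i\Phi/A}}{\kappa+\mu\cosh x}\,dx .
\end{equation}
The second form holds for all $\mu>0$ by the same argument, and it is analytic in $\mu$. The substitution $e^{x+b}=w/(1-w)$ turns the first form into
\begin{equation}
I_s=\frac ca(1-e^{-2b})\,e^{(c-a)b}\int_0^1w^a(1-w)^{-a}\big[1-(1-e^{-2b})w\big]^{c-1}dw .
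\end{equation}
This is Euler's integral for the hypergeometric function, and we obtain
\begin{equation}\label{exact}
I_s(\mu)=\frac{2\pi i\kappa^2}{A\mu}\,\frac{e^{(c-a-1)b}}{\sin\pi a}\;{}_2F_1\big(1-c,\,1+a;\,2;\,1-e^{-2b}\big).
\end{equation}
By analytic continuation, Eq.(\ref{exact}) also holds for $\mu>\kappa$ with $b=i\arccos(\kappa/\mu)$, and at $\mu=\kappa$ as a limit. With Eq.(\ref{F}) it gives the spectrum of every scalar or Dirac plane wave with $\mu>0$.

As $\mu\to0$ with $s=0$, the connection formula for ${}_2F_1$ at unit argument splits Eq.(\ref{exact}) into two terms. The modulus of each tends to $|\Gamma(-i\nu)\Gamma(i\nu+i\kappa/A)/\Gamma(i\kappa/A)|$, which is the collinear amplitude that leads to Eq.(\ref{old}). There are two such terms because the frequency (\ref{doppler}) first falls and then rises.

\subsection{Small acceleration at fixed $\Omega$}

Let $\mu$ lie in a compact subinterval of $(\mu_0,\infty)$, and choose the line $y=\theta(\mu)$. At $x=i\theta$ we have
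\begin{equation}
\Phi=iS(\mu),\qquad\Phi'=0,\qquad\Phi''=i\lambda,\qquad \lambda=\mu f'(-\mu_0)\sin\theta>0 .
\end{equation}
By Eq.(\ref{tail}), the region $|u|\ge1$ is exponentially small compared with $e^{-S/A}$. For $|u|\le1$, Eq.(\ref{mono}) and $\lambda>0$ show that $H-S$ is bounded below by a positive multiple of $u^2$. Rescaling $u$ by $\sqrt A$ and using dominated convergence, we find, uniformly on the subinterval,
\begin{equation}\label{saddle}
|I_s(\mu)|^2=\frac{2\pi A}{\lambda}\,e^{-2S(\mu)/A}\,[1+o(1)]\qquad(A\to0).
\end{equation}

\subsection{Small acceleration at fixed $\Omega/A$}

We now choose the line $y=\pi/4$ and put $r=\mu\cosh u$, $q=r/A$. For $0\le y\le\pi/4$ we have $|\arg E|\le\pi/4$ and $r/\sqrt2\le|E|\le r$. The properties listed in Sec. II give ${\rm Re}f(E)\ge f(|E|)/\sqrt2\ge f(r)/2\ge\min(r,\kappa)/4$. Since $\partial_yH=\Omega+{\rm Re}f(E)$, it follows that
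\begin{equation}\label{low}
H(u,\pi/4)\ge\frac\pi{16}\min(r,\kappa).
\end{equation}
In the same strip $|f(E)-E+\ell E^2|\le|E|^3/\kappa^2$. Hence $\Phi=\Phi_0+\Phi_1+O(r^3/\kappa^2)$, where
\begin{equation}
\Phi_0=\Omega x+\mu\sinh x,\qquad \Phi_1=-\tfrac12\ell\mu^2(x+\sinh x\cosh x)=O(r^2/\kappa).
\end{equation}
On our line ${\rm Im}\,\Phi_0\ge r/\sqrt2$. For $r\le\kappa$, Taylor's formula then gives
\begin{equation}\label{taylor}
\big|e^{i\Phi/A}-e^{i\Phi_0/A}(1+i\Phi_1/A)\big|\le C(A/\kappa)^2(q^3+q^4)e^{-\pi q/16}.
\end{equation}
For $r\ge\kappa$, the right side of Eq.(\ref{taylor}) bounds $e^{i\Phi_0/A}(1+i\Phi_1/A)$ itself, because $Aq/\kappa\ge1$. The exact integral over $r\ge\kappa$ is $O(B_se^{-\pi\kappa/16A})$, by Eqs.(\ref{tail}) and (\ref{low}). Finally, the right side of Eq.(\ref{taylor}) multiplied by $e^{su}\le(2q/z)^s$ has an integral over $u$ of order $A^2z^{-s}e^{-z/8}$. This follows from $q\ge z$ and $\int q\,du/(1+q^2)\le\pi$.

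It remains to integrate the approximation. With $\tilde\nu=\nu-is$, let $\langle G\rangle=\int G\,e^{i\tilde\nu x+iz\sinh x}dx$ along the line. The undeformed amplitude is the familiar Bessel function \cite{takagi},
\begin{equation}
J=\langle1\rangle=2e^{-\pi\tilde\nu/2}K_{s+i\nu}(z).
\end{equation}
Differentiation gives $\langle x\rangle=-i\partial_\nu J$ and $\langle\sinh x\rangle=-i\partial_zJ$. Integration by parts gives $z\langle\cosh x\rangle=-\tilde\nu J$ and $iz\langle\sinh x\cosh x\rangle=-\langle\cosh x\rangle-i\tilde\nu\langle\sinh x\rangle$. Collecting these, we have at fixed $\nu$ and uniformly in $z>0$
\begin{equation}\label{first}
I_s=J-\frac{\ell A}2\Big[z^2\partial_\nu J+\tilde\nu\,(J-z\partial_zJ)\Big]+O\big(A^2z^{-s}e^{-z/8}\big)+O\big(B_se^{-\pi\kappa/16A}\big).
\end{equation}

\section{Unruh effect from Doppler shifted modes in $3+1$ dimensions}

We now add the spectra (\ref{F}) of all the modes. Up to a constant, the only measure on the mass shell that is invariant under the deformed Lorentz transformations is $d^3P/E=\mu\,d\mu\,d\varphi\,d\eta$, where $\varphi$ is the azimuth. By Eq.(\ref{doppler}), a shift of $\eta$ is a translation of $\tau$. The $\eta$ integral therefore only supplies the total proper time, as in the usual calculation of a detector rate \cite{takagi}. We define the spectrum per unit time by
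\begin{equation}\label{N}
\mathcal P_s(\Omega)=\frac{2\pi}AN_s,\qquad
N_s=\frac1{4\pi d_s}\int_{m/A}^{M/A}z^{1+2s}|I_s|^2dz,\qquad d_0=\nu,\quad d_{1/2}=\nu^2+\tfrac14 .
\end{equation}
Following \cite{gim,vr}, the temperature is defined by
\begin{equation}\label{T}
T_s=\frac{\Omega}{\ln(N_s^{-1}\pm1)},
\end{equation}
where, here and below, the upper sign refers to $s=0$ and the lower sign to $s=1/2$.

In Eq.(\ref{N}), $M$ is a fixed cutoff on the transverse mass, which is invariant under the boosts along the trajectory. It is needed in the MS basis, where Eq.(\ref{parts}) gives $\mu|I_s|\to\pi\kappa^2/(A|a\cos(\pi a/2)|)$ as $\mu\to\infty$. Thus $N_0$ grows like $\ln M$ and $N_{1/2}$ like $M$, with coefficients suppressed by $e^{-\pi(\Omega+\kappa)/A}$. The asymptotic formulae below do not depend on $M$ once it exceeds the dominant transverse mass.

To check the normalisation we use the integral \cite{table}
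\begin{equation}\label{mellin}
\int_0^\infty z^{p-1}K_\alpha K_\beta\,dz=\frac{2^{p-3}}{\Gamma(p)}\prod_{\pm,\pm}\Gamma\Big(\frac{p\pm\alpha\pm\beta}2\Big),\qquad p>|{\rm Re}\,\alpha|+|{\rm Re}\,\beta|,
\end{equation}
where the product runs over all four choices of sign. With $n_s=(e^{2\pi\nu}\mp1)^{-1}$, it gives
\begin{equation}\label{Q}
Q_s\equiv\int_0^\infty z^{1+2s}|J|^2dz=4\pi d_sn_s,\qquad
\int_0^\infty z^{3+2s}|J|^2dz=\frac23\big[(1+s)^2+\nu^2\big]Q_s .
\end{equation}
Hence special relativity, with $m=0$ and $M=\infty$, has exactly $N_s=n_s$ and $T_s=A/2\pi$.

\subsection{Scalar particle}

We begin with $A\to0$ at fixed $\Omega$. In view of Eq.(\ref{saddle}), we look for the minimum of $S(\mu)$. For $\mu>\mu_0$ the integrand in Eq.(\ref{S}) vanishes at the upper limit. Therefore, for all $\mu>0$,
\begin{equation}\label{Sp}
S'(\mu)=\int_0^{\theta}f'(\mu\cos y)\cos y\,dy .
\end{equation}
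For $\mu\le\mu_0$ we pair $y$ with $\pi-y$. Since $f'$ is strictly decreasing, this gives $S'<0$. For $\mu>\mu_0$ we put $w=-\mu\cos y$ in the range $y>\pi/2$, and find
\begin{equation}
\mu^2S'(\mu)=\int_0^{\pi/2}\!dy\int\frac{\cos y\;d\rho(t)}{(\mu^{-1}+t\cos y)^2}-\int_0^{\mu_0}\frac{wf'(-w)\,dw}{\sqrt{1-w^2/\mu^2}} .
\end{equation}
The first integral has a positive derivative in $\mu$. It tends to infinity by monotone convergence, because $t\le1/\kappa$ and $\int_0^{\pi/2}\sec y\,dy=\infty$. The second integral is positive and decreasing in $\mu$. Thus $S'$ has exactly one zero $\mu_*(\Omega)$. This point lies above $\mu_0$, is the global minimum of $S$, and has $S''(\mu_*)>0$. We write $S_*=S(\mu_*)$ and $\theta_*=\theta(\mu_*)$.

Let $m<\mu_*<M$; the first inequality is automatic for a massless field. Choose a compact neighbourhood of $\mu_*$ inside $(\max(m,\mu_0),M)$. Outside it, $S\ge S_*+2\Delta$ for some $\Delta>0$. There we apply Eq.(\ref{tail}) with $u_0=0$ and $y=\theta-\delta$, where $\delta$ is so small that $\delta(\Omega+f(M))\le\Delta$. This gives $|I_s|\le CB_se^{-(S_*+\Delta)/A}$, so these modes are exponentially negligible in Eq.(\ref{N}). Inside the neighbourhood we insert Eq.(\ref{saddle}) and apply Laplace's method to the $\mu$ integral. The result is
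\begin{equation}\label{N0}
N_0=\frac{1+o(1)}{2\Omega f'(-\mu_0)\sin\theta_*}\sqrt{\frac{\pi A}{S''(\mu_*)}}\;e^{-2S_*/A}.
\end{equation}
Substituting this in Eq.(\ref{T}), we obtain the temperature
\begin{equation}\label{main}
T_0=\frac A{2\pi}\,\Theta(\Omega)\Big[1+O\Big(\frac A\kappa\ln\frac\kappa A\Big)\Big],\qquad \Theta(\Omega)=\frac{\pi\Omega}{S_*(\Omega)} .
\end{equation}

We next determine how $\Theta$ depends on $\Omega$. Since $S''(\mu_*)>0$, the point $\mu_*$ is a smooth function of $\Omega$, and Eq.(\ref{S}) gives $dS_*/d\Omega=\theta_*$. Using $\mu_*S'(\mu_*)=0$ and Eq.(\ref{Sp}), we can write
\begin{equation}\label{gap}
S_*-\Omega\theta_*=\int_0^{\theta_*}\big[f(E)-Ef'(E)\big]_{E=\mu_*\cos y}\,dy>0 .
\end{equation}
The integrand is positive for $E\ne0$, because $f$ is strictly concave and $f(0)=0$. In particular $S_*>\pi\Omega/2$. We also have $S_*<S(0^+)=\pi\Omega$. Therefore, for every $\Omega>0$,
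\begin{equation}\label{bounds}
1<\Theta(\Omega)<2,\qquad \frac{d\Theta}{d\Omega}=\frac{\pi(S_*-\Omega\theta_*)}{S_*^2}>0 .
\end{equation}

Both bounds are sharp. For any fixed $\mu>\kappa$, Eq.(\ref{S}) and $\mu_0<\kappa$ give
\begin{equation}
S_*\le\Big(\frac\pi2+\arcsin\frac\kappa\mu\Big)\big(\Omega+f(\mu)\big).
\end{equation}
Letting $\Omega\to\infty$ and then $\mu\to\infty$ shows that $S_*/\Omega\to\pi/2$.

For small $\Omega$ we have $\mu_0=\Omega+O(\Omega^2)$, and Eq.(\ref{Sp}) gives $S'=\sin\theta+O(\Omega)$ on $[\mu_0,2\mu_0]$. This is positive at $2\mu_0$. Hence $\mu_*<2\mu_0$ and $\sin\theta_*=O(\Omega)$, so that $\mu_*-\mu_0=O(\Omega^3)$. It follows that $S_*=S(\mu_0)+O(\Omega^3)=\pi\Omega-\frac\pi2\ell\Omega^2+O(\Omega^3)$. We have thus shown that
\begin{equation}\label{limits}
\Theta(\Omega)=1+\tfrac12\ell\Omega+O(\Omega^2)\quad(\Omega\to0),\qquad \lim_{\Omega\to\infty}\Theta(\Omega)=2 .
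\end{equation}
\emph{In every model of the class (\ref{class}), the leading Unruh temperature of a massless scalar field increases strictly with frequency, from $A/2\pi$ to $A/\pi$.} The collinear spectrum (\ref{old}) gives $\Theta=1$ at all frequencies in the same limit.

As an example, take $\Omega=\kappa$ in the MS basis, so that $\mu_0=\kappa/2$. At $\mu=\kappa$ we have $\theta=2\pi/3$, and Eq.(\ref{Sp}) gives $S'=\frac12\tan\frac\theta2-\frac16\tan^3\frac\theta2=0$. Hence $\mu_*=\kappa$, $S_*=\kappa(4\pi/3-\sqrt3)$ and
\begin{equation}
\Theta(\kappa)=\frac{3\pi}{4\pi-3\sqrt3}\approx1.28 .
\end{equation}

We now turn to thermal frequencies. Let $m=0$, and let $A\to0$ with $\nu$ and $M$ fixed. The error terms in Eq.(\ref{first}) have norm $O(A^2)$ in $L^2(z^{1+2s}dz)$ on $(0,M/A)$. The explicit terms are square integrable and decay exponentially in $z$, so their integrals may be extended to infinity. We square Eq.(\ref{first}), integrate the term $z\partial_z|J|^2$ by parts and use Eq.(\ref{Q}). For either spin this gives
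\begin{equation}\label{sum}
4\pi d_sN_s=Q_s-\ell A\bigg\{\frac13\partial_\nu\Big[\big((1+s)^2+\nu^2\big)Q_s\Big]+(2+s)\nu Q_s
-s\int_0^\infty z^{2+2s}\,{\rm Im}(\bar J\partial_zJ)\,dz\bigg\}+O(A^2).
\end{equation}
For $s=0$ the last term is absent, and we find
\begin{equation}\label{h0}
\mathcal P_0=\frac{2\pi}A\,\frac{1+\ell A\,h_0(\nu)+O(A^2)}{e^{2\pi\nu}-1},\qquad
h_0=\frac{2\pi}3\,\frac{1+\nu^2}{1-e^{-2\pi\nu}}-3\nu-\frac1{3\nu}.
\end{equation}

The function $h_0$ is positive for all $\nu>0$. For $\nu\le2/5$, the inequality $(1-e^{-w})^{-1}\ge w^{-1}+\frac12$ gives $3h_0\ge\pi(1+\nu^2)-8\nu\ge1.16\pi-3.2>0$. For $\nu\ge2/5$ we have $h_0\ge2\nu^2-3\nu+\frac76$, and this quadratic has no real root. By comparison, Eq.(\ref{old}) has $-\nu$ in place of $h_0$.

\subsection{Dirac particle}

Eqs.(\ref{tail}) and (\ref{saddle}) hold for $s=1/2$ in the MS and bicrossproduct bases, with the same function $S(\mu)$. The derivation of Eq.(\ref{N0}) therefore applies, and only the weight in Eq.(\ref{N}) changes. For $A\to0$ at fixed $\Omega$, with $m<\mu_*<M$, we get
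\begin{equation}
N_{1/2}=\frac{\mu_*}\Omega\,N_0\,[1+o(1)],\qquad T_{1/2}=T_0+O(A^2).
\end{equation}
The temperature of Dirac particles is thus also given by Eqs.(\ref{main})--(\ref{limits}).

At thermal frequencies we need the last integral in Eq.(\ref{sum}). For $K=K_{1/2+i\nu}(z)$, the Bessel recurrence relation reads $K'=-\bar K-(\frac12+i\nu)K/z$. Hence ${\rm Im}(\bar KK')={\rm Im}(K^2)-\nu|K|^2/z$. Eq.(\ref{mellin}) gives
\begin{equation}
\int_0^\infty z^3K^2dz=\frac23\Big(\frac32+i\nu\Big)\int_0^\infty z^2|K|^2dz,
\qquad\text{so that}\qquad
\int_0^\infty z^3\,{\rm Im}(\bar J\partial_zJ)\,dz=-\frac\nu3Q_{1/2}.
\end{equation}
Substituting this in Eq.(\ref{sum}), we obtain
\begin{equation}\label{h1}
\mathcal P_{1/2}=\frac{2\pi}A\,\frac{1+\ell A\,h_{1/2}(\nu)+O(A^2)}{e^{2\pi\nu}+1},\qquad
h_{1/2}=\frac{2\pi}3\,\frac{\nu^2+9/4}{1+e^{-2\pi\nu}}-4\nu-\frac{16\nu}{3(1+4\nu^2)} .
\end{equation}

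This correction is also positive for all $\nu>0$. For $\nu\le1/4$ we have $h_{1/2}\ge\frac{3\pi}4-\frac{28}3\nu\ge\frac{3\pi}4-\frac73>0$. For $\nu\ge1/4$, the coefficient of $\nu^2+9/4$ exceeds $5/3$ and the last fraction is at most $4/3$. Then $h_{1/2}\ge\frac53\nu^2-4\nu+\frac{29}{12}$, which has no real root. The collinear Dirac spectrum of \cite{vr} has $-3\nu$ in place of $h_{1/2}$.

Finally, inserting Eqs.(\ref{h0}) and (\ref{h1}) in Eq.(\ref{T}) gives the temperature at fixed $\nu$,
\begin{equation}
T_s=\frac A{2\pi}\bigg[1+\ell A\,\frac{1\mp e^{-2\pi\nu}}{2\pi\nu}\,h_s(\nu)+O(A^2)\bigg].
\end{equation}
To this order the DSR model enters only through the single length $\ell$.

\section{Conclusion}

We have extended the Doppler shift analysis of the Unruh effect in DSR to all the modes of a field in $3+1$ dimensions. In the MS basis, the Beta function of the collinear wave is replaced by the hypergeometric function (\ref{exact}). After the sum over modes, DSR enhances the spectrum instead of reducing it. The leading temperature is linear in the acceleration and rises monotonically with frequency from $A/2\pi$ to $A/\pi$. These two limits are the same for all models of the class (\ref{class}).

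The reason can be seen in Eq.(\ref{S}). For $\mu\le\mu_0$ the exponent is $S=\pi\Omega+\int_0^\pi f(\mu\cos y)\,dy$. In special relativity the integral vanishes, so all these modes share the Boltzmann factor of the collinear wave. For a strictly concave $f$ the integral is negative, and the transverse modes dominate exponentially. At high frequency the turning point of the dominant mode moves from $i\pi$ to $i\pi/2$, which doubles the temperature.

These results hold within the prescription of \cite{vr}, in which the phase is the integral of the physical frequency along the usual hyperbola. Other couplings of a detector to a non-commutative field may give other answers. The temperature (\ref{T}) is read off from the spectrum and depends on frequency, so it does not describe thermal equilibrium. The limit $A\to0$ is taken first, at a fixed transverse cutoff, and the limits in $\Omega$ afterwards. For Dirac particles we have treated the MS and bicrossproduct bases only. Models outside the class (\ref{class}), such as those with a convex $f$, remain to be studied.

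\section*{Data availability}

All results are analytic, and no data were produced or used.

\end{document}
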